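# A Short Proof that Inclusion of Visibly One-Counter Nets in One-Clock Timed Automata is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quaas proved that it is undecidable whether every timed word accepted by a deterministic, clock-free visibly one-counter net is accepted by a given one-clock timed automaton. We give a short proof, in which one fixed timed automaton with four locations serves for all instances. The same argument yields her undecidability results for MTL model checking and for universality of one-clock timed visibly one-counter automata.

## 1. Introduction

The language inclusion problem asks whether $L(\mathcal A)\subseteq L(\mathcal B)$ holds for a system $\mathcal A$ and a specification $\mathcal B$. For timed automata it is undecidable [2], but over finite words it becomes decidable when $\mathcal B$ has only one clock [7]. Emmi and Majumdar [4] claimed that decidability persists when $\mathcal A$ has a stack. Quaas [11] refuted this: a single visibly controlled counter without zero tests already makes the problem undecidable.

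Her proof, the only one we know of, writes out the successive configurations of a channel machine. The channel is padded with wildcards to a guessed length, and its content is copied from each configuration to the next. Nine conditions, three of which have further variants, describe this encoding, and $\mathcal B$ is assembled from automata that detect their violations. The counter compares the lengths of the first and the last configuration.

In this paper, we write down only the *operations* on the channel, so that no configurations, padding or copying are needed. We require that sends occur at distinct times and that each is answered by a matching receive exactly one time unit later. The counter goes up on sends and down on receives. The answers then use up all the receives, so the channel is perfect.

The ingredients have earlier sources. Answering each send after one time unit is the way Ouaknine and Worrell [8] encode channels *with insertion errors*; see also [1]. Removing such errors with a counter is the idea of [11], which has a precedent for Freeze LTL in [3]. Describing queue computations by a word equation together with length inequalities goes back to Post [10], and related counting constraints give undecidable variants of Post's embedding problem [6]. Our contribution is to apply the counter directly to the sequence of operations, where the visibly discipline holds automatically.

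## 2. Timed Automata with a Counter

We use the models of [11], restricted to what we need. A *timed word* over a finite alphabet $\Sigma$ is a non-empty finite sequence of *events* $(e_1,t_1)\dots(e_n,t_n)$, with $e_i\in\Sigma$ and real timestamps $0\le t_1\le\dots\le t_n$. Its *untiming* is $e_1\dots e_n$.

A *one-clock timed one-counter automaton* has finitely many locations, some initial and some accepting, a clock $x$, and a counter ranging over $\mathbb N$. Each of its finitely many edges carries a letter, a guard, an optional reset $x:=0$, and a counter operation. A guard is a possibly empty conjunction of comparisons of $x$ with natural numbers. The counter operations are:

- $push$, which adds one;
- $pop$, which subtracts one and is blocked at zero;
- $empty?$, which changes nothing and is enabled only at zero;
- $noop$, which changes nothing.

A run starts in an initial location at time $0$, with clock and counter equal to $0$. For each event, the clock advances by the elapsed time, and the run takes an edge with the event's letter whose guard and operation are enabled. The word is accepted if some run on it ends in an accepting location. The final counter value is irrelevant.

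The automaton is a *timed automaton* if it uses only $noop$, and a *net* if it never uses $empty?$. It is *visibly* if $\Sigma$ is divided into calls, returns and internal letters, such that edges on calls use $push$, edges on returns use $pop$ or $empty?$, and edges on internal letters use $noop$. It *has no clocks* if it has no guards or resets. A net with no clocks is *deterministic* if it has one initial location and at most one edge for each source location and letter.

## 3. Main Results

The first theorem is the main undecidability theorem of [11, Theorem 3.1], strengthened by fixing the specification.

**Theorem 3.1.** *There is a one-clock timed automaton $\mathcal B$, with four locations and four letters, for which the following problem is undecidable: given a deterministic timed visibly one-counter net $\mathcal A$ with no clocks, does $L(\mathcal A)\subseteq L(\mathcal B)$ hold?*

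Two further results of [11] follow from the same construction. The first concerns Metric Temporal Logic (MTL), and again we can fix the specification.

**Theorem 3.2.** *There is an MTL formula $\varphi$ for which the following problem is undecidable: given a deterministic timed visibly one-counter net $\mathcal A$ with no clocks, does every word of $L(\mathcal A)$ satisfy $\varphi$?*

**Theorem 3.3.** *It is undecidable whether a given one-clock timed visibly one-counter automaton accepts all timed words.*

Theorems 3.1 and 3.2 are proved in Section 4, and Theorem 3.3 in Section 5.

## 4. Undecidability Results

### 4.1. Channels and Normal Systems

Let $M=\{a,b\}$ and $\Sigma=\{!a,\,!b,\,?a,\,?b\}$. The letters act on a fifo channel with content in $M^*$. The *send* $!m$ turns the content $c$ into $cm$. The *receive* $?m$ turns $mc$ into $c$, and cannot be executed on a content that does not begin with $m$. A word $\sigma\in\Sigma^+$ is *error-free* if it can be executed from the empty channel and leaves the channel empty.

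The only external result we use is the following classical theorem on normal systems.

**Theorem 4.1** (Post [9, 10]; see also [5]). *For a finite set $P\subseteq M^*\times M^*$, write $uc\Rightarrow cv$ whenever $(u,v)\in P$ and $c\in M^*$. Given $P$ and $y,z\in M^+$, it is undecidable whether $y\Rightarrow^* z$.*

For $u=m_1\dots m_k$, write $!u$ for $!m_1\dots{!m_k}$ and $?u$ for $?m_1\dots{?m_k}$. With an instance $(P,y,z)$ we associate the regular language
$$R\;=\;{!y}\;\{\,{?u}\,{!v}\mid (u,v)\in P\,\}^*\;{?z}.$$

**Lemma 4.2.** *$R$ contains an error-free word if and only if $y\Rightarrow^* z$.*

*Proof.* The prefix $!y$ fills the empty channel with $y$. A block ${?u}\,{!v}$ can be executed exactly on the contents of the form $uc$, and it produces $cv$. The suffix $?z$ can be executed and leaves the channel empty exactly when the content is $z$. ∎

### 4.2. Encoding Error-Free Computations

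A word over $\Sigma$ is *safe* if none of its prefixes has more receives than sends. A timed word over $\Sigma$ is *punctual* if

1. no two sends have the same timestamp, and
2. whenever it contains an event $(!m,t)$, it also contains the event $(?m,t+1)$.

**Example 4.3.** The timed word
$$(!a,1)\,(!b,1.5)\,(?a,2)\,(!a,2.2)\,(?b,2.5)\,(?a,3.2)$$
is punctual, and its untiming is safe and error-free. Inserting $(?b,1.7)$ preserves punctuality but destroys safety. The word ${!a}\,{!b}\,{?b}\,{?a}$ is safe, but no choice of timestamps makes it punctual.

The next proof chooses timestamps greedily, much as one gives a proper interval graph a unit interval representation [12].

**Lemma 4.4.** *Every error-free word $\sigma$ is safe and is the untiming of a punctual timed word.*

*Proof.* In any prefix of $\sigma$, the number of sends minus the number of receives is the current length of the channel. Hence $\sigma$ is safe.

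We execute $\sigma$ and choose timestamps from left to right. A message sent at time $s$ has *deadline* $s+1$. Let $t$ be the last timestamp chosen, initially $0$, and let $d_1,\dots,d_r$ be the deadlines of the messages now in the channel, from head to tail. We maintain the invariant
$$t<d_1<\dots<d_r\le t+1,$$
which is vacuous for $r=0$.

- If the next letter is a send, give it any timestamp $t'>t$, with $t'<d_1$ if $r\geq 1$. The new deadline $t'+1$ exceeds $t+1$, and hence all the old deadlines. So the invariant is preserved.
- If the next letter is a receive, then $r\ge1$. Give it the timestamp $t'=d_1$. The remaining deadlines lie in $(t',t+1]\subseteq(t',t'+1]$. So the invariant is preserved.

The timestamps increase strictly, which gives (1). Every message is received, since the channel ends empty, and it is received at its deadline. This gives (2). ∎

### 4.3. Excluding Faulty Computations

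**Lemma 4.5.** *If a punctual timed word $w$ has a safe untiming $\sigma$, then $\sigma$ is error-free.*

*Proof.* Let $(!m_1,s_1),\dots,(!m_k,s_k)$ be the sends of $w$ in order of occurrence. By (1), we have $s_1<\dots<s_k$. By (2), $w$ contains the events
$$(?m_1,s_1+1),\;\dots,\;(?m_k,s_k+1).$$
Their timestamps increase strictly, so they are $k$ distinct events and occur in this order. By safety, $w$ has at most $k$ receives. So these are all of its receives.

By induction, a prefix of $\sigma$ with $i$ sends and $j$ receives can be executed from the empty channel and leaves the content $m_{j+1}\dots m_i$. Indeed, if the next letter is a send, it appends $m_{i+1}$. If it is a receive, it is $?m_{j+1}$, and safety gives $j<i$, so $m_{j+1}$ is at the head. At the end $i=j=k$, and the channel is empty. ∎

### 4.4. The Reduction

The timed automaton $\mathcal B$ has locations $p,q_a,q_b,f$. The location $p$ is initial, and the other three are accepting. Its edges are the following, for each $m\in M$.

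| Source | Letter | Guard | Reset | Target |
|---|---|---|---|---|
| $p$ | any | | | $p$ |
| $p$ | $!m$ | | $x:=0$ | $q_m$ |
| $q_m$ | any except $?m$ | | | $q_m$ |
| $q_m$ | $?m$ | $x<1$ | | $q_m$ |
| $q_m$ | $?m$ | $x>1$ | | $q_m$ |
| $q_m$ | any send | $x=0$ | | $f$ |
| $f$ | any | | | $f$ |

**Lemma 4.6.** *$\mathcal B$ accepts exactly the timed words that are not punctual.*

*Proof.* An accepting run leaves $p$ exactly once, and it may choose any send $(!m,t)$ for this. From then on, $x$ measures the time since $t$.

The run can stay in $q_m$ to the end if and only if the event $(?m,t+1)$ does not occur. This means that the chosen send violates (2).

The run can reach $f$, and so accept, if and only if a later send also has timestamp $t$. (All events in between then have $x=0$ and can be read in $q_m$.) Such a pair of sends exists if and only if (1) is violated. ∎

*Proof of Theorem 3.1.* Given $(P,y,z)$, compute a complete deterministic finite automaton for $R$. Obtain $\mathcal A$ from it by attaching $push$ to every edge that reads a send and $pop$ to every edge that reads a receive. Then $\mathcal A$ is a deterministic visibly one-counter net with no clocks: the sends are the calls, the receives are the returns, and there are no internal letters.

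The counter blocks exactly on the unsafe words. So $\mathcal A$ accepts a timed word if and only if its untiming is safe and belongs to $R$. Therefore
$$
\begin{aligned}
L(\mathcal A)\not\subseteq L(\mathcal B)
&\iff \text{some punctual timed word has a safe untiming in } R &&\text{(Lemma 4.6)}\\
&\iff R\text{ contains an error-free word} &&\text{(Lemmas 4.4, 4.5)}\\
&\iff y\Rightarrow^* z &&\text{(Lemma 4.2).}
\end{aligned}
$$
The last condition is undecidable by Theorem 4.1. ∎

### 4.5. Model Checking MTL

As in [11], we use the pointwise semantics with strict until, and evaluate formulas at the first position of a word. A letter holds at the positions that carry it. The formula $\Diamond_I\psi=\mathtt{true}\,\mathsf U_I\,\psi$ holds at position $i$ if $\psi$ holds at some position $j>i$ with $t_j-t_i\in I$.

*Proof of Theorem 3.2.* Let
$$\psi=\bigvee_{m\in M}\Big({!m}\wedge\big(\Diamond_{[0,0]}({!a}\vee{!b})\;\vee\;\neg\Diamond_{[1,1]}\,{?m}\big)\Big),\qquad \varphi=\psi\vee\Diamond_{[0,\infty)}\psi .$$
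The formula $\varphi$ says that some send is followed by a simultaneous send, or has no matching receive one time unit later. By Lemma 4.6, it defines $L(\mathcal B)$. Now apply Theorem 3.1. ∎

## 5. Universality of Visibly One-Counter Automata

With zero tests, the net $\mathcal A$ of Section 4.4 can be complemented, and this turns inclusion into universality.

*Proof of Theorem 3.3.* Obtain $\mathcal B'$ from $\mathcal B$ by attaching $push$ to each edge that reads a send, and by replacing each edge that reads a receive with two copies, one with $pop$ and one with $empty?$. At every counter value, exactly one of these two operations is enabled. Hence $\mathcal B'$ is visibly and $L(\mathcal B')=L(\mathcal B)$.

Obtain $\mathcal A'$ from $\mathcal A$ by exchanging accepting and non-accepting locations and adding an accepting location $h$. From every old location, add an edge to $h$ with $empty?$ for each receive. At $h$, add loops with $push$ for the sends, and loops with $pop$ and with $empty?$ for the receives.

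If the untiming of the input is unsafe, then $\mathcal A'$ moves to $h$ at the first receive that finds the counter at zero, and accepts. If it is safe, then $\mathcal A'$ never reaches $h$, and accepts exactly when the untiming is not in $R$. So $L(\mathcal A')$ is the complement of $L(\mathcal A)$.

The disjoint union of $\mathcal A'$ and $\mathcal B'$ is a one-clock timed visibly one-counter automaton. It accepts all timed words if and only if $L(\mathcal A)\subseteq L(\mathcal B)$, which we showed to be undecidable. ∎

## 6. Conclusion and Open Problems

One clock ensures that the messages sent appear in order among the messages received. One counter ensures that nothing else is received. Together they describe a perfect channel, and this accounts for all three theorems.

One may also fix the system instead of the specification. Take the one-location net that accepts all timed words with a safe untiming, and let the specification be the union of $\mathcal B$ with a finite automaton for the complement of $R$. The equivalences in Section 4.4 are unchanged.

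We have not treated the separate decidability theorem of [11], in which the counters belong to the specification. We also leave open whether Theorem 3.1 holds for a specification with fewer than four locations.
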